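\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\hc}{\hat\chi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fall}[2]{{#1}^{\downarrow #2}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Skew tableaux and zeros of Schur functions]{Asymptotics for skew standard Young tableaux via zeros of Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the logarithm of the number $f^{\la/\mu}$ of standard Young tableaux of skew shape to every order in $\sqrt{|\mu|/|\la|}$, uniformly over balanced diagrams $\mu\subseteq\la$. Dousse and F\'eray gave an expansion for $|\mu|=o(|\la|^{1/3})$, and their conjecture, recently proved by Teyssier, is the order zero of ours. The expansion converges when $|\mu|/|\la|$ is below a positive constant. It also holds for unbalanced diagrams, in a range which we show to be optimal.

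The proofs rest on a zero-free region for Schur functions around the Plancherel specialization. As a by-product, we remove the dependence on the permutation from the base of the F\'eray--\'Sniady character bound, for all shapes.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection*{Background}
Let $\la\vdash n$ and $\mu\vdash k$ be Young diagrams with $1\le k\le n$. We write $f^{\la/\mu}$ for the number of standard tableaux of shape $\la/\mu$, which is zero unless $\mu\subseteq\la$. For a straight shape one has $f^\nu=|\nu|!/H_\nu$, where $H_\nu$ is the product of the hook lengths. Estimating $f^{\la/\mu}$ therefore amounts to estimating
\[
A_{\la/\mu}:=k!\,\frac{f^{\la/\mu}}{f^\la f^\mu}.
\]
As a function of $\mu$, this is the density, with respect to the Plancherel measure, of the shape filled by $1,\dots,k$ in a uniform standard tableau of shape $\la$.

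Call $\nu$ \emph{balanced} if it has at most $L\sqrt{|\nu|}$ rows and at most $L\sqrt{|\nu|}$ columns, where $L\ge1$ is fixed. For balanced $\la$ and fixed $\mu$, Kerov and Stanley showed that $A_{\la/\mu}\to1$; see \cite{OO,Stanley}. When $k$ is proportional to $n$, Morales, Pak, Panova and Tassy \cite{MPP4,MPT} found $\log f^{\la/\mu}$ up to $o(n)$ for diagrams with a suitable limit shape.

The intermediate regimes were studied by Dousse and F\'eray \cite{DF}. Let $\hc^\nu=\chi^\nu/f^\nu$ be the normalized irreducible character, and let $\ell_T(\si)$ be the least number of transpositions with product $\si$. By a formula of Stanley (\cite[Theorem 3.1]{Stanley}, \cite[Lemma 10]{DF}),
\begin{equation}\label{eq:ai}
A_{\la/\mu}=\sum_{i=0}^{k-1}a_i,\qquad\text{where}\quad
a_i:=\sum_{\substack{\si\in S_k\\ \ell_T(\si)=i}}\hc^\la(\si)\,\hc^\mu(\si).
\end{equation}
The main theorem of \cite{DF} states that, for balanced diagrams and fixed $r$,
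\begin{equation}\label{eq:DF}
A_{\la/\mu}=a_0+\dots+a_r+\cO\big((k^{3/2}n^{-1/2})^{r+1}\big)
\qquad\text{if } k=o(n^{1/3}).
\end{equation}
For larger $k$, Dousse and F\'eray obtained upper bounds and conjectured that $\log A_{\la/\mu}=\cO(k^{3/2}n^{-1/2})$. Teyssier \cite{T26} has recently proved this for all balanced $\mu\subseteq\la$. This estimate does not identify the leading term of $\log A_{\la/\mu}$, and it gives an asymptotic equivalent of $f^{\la/\mu}$ only when $k=o(n^{1/3})$. The purpose of the present paper is to remove the restriction on $k$ from the expansion itself.

\subsection*{Results}
The right object to expand is the logarithm. Define a polynomial $\cA$ and real numbers $K_j=K_j(\la,\mu)$ by
\[
\cA(w):=\sum_{i\ge0}a_iw^i,\qquad \log\cA(w)=\sum_{j\ge1}K_jw^j,
\]
the second identity being one of formal power series. Thus $a_0=1$, $K_1=a_1$, $K_2=a_2-a_1^2/2$, and $K_j$ involves only permutations with $\ell_T(\si)\le j$.

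\begin{theorem}\label{th:balanced}
There is a constant $C_L$, depending only on $L$, such that for all balanced diagrams $\mu\subseteq\la$ and all integers $r\ge0$,
\[
\Big|\log A_{\la/\mu}-\sum_{j=1}^rK_j\Big|\le k\,\Big(C_L\sqrt{k/n}\Big)^{r+1}.
\]
\end{theorem}

The case $r=0$ is Teyssier's theorem, and \eqref{eq:DF} follows by exponentiating. For each fixed $r$ we obtain
\[
f^{\la/\mu}\sim\frac{f^\la f^\mu}{k!}\,e^{K_1+\dots+K_r}
\qquad\text{if } k=o\big(n^{(r+1)/(r+3)}\big).
\]
Since $C_L$ does not depend on $r$, the same equivalent holds in the whole range $k\le n/(2C_L)^2$ if we take $r=\lceil 2\log_2n\rceil$.

The first terms are explicit. Write $\fall nm=n(n-1)\cdots(n-m+1)$, and let $c(u)=j-i$ be the content of the box $u=(i,j)$. The sums of all transpositions, of all $3$-cycles and of all double transpositions act in the representation $\nu$ by the scalars
\[
\Omega_2=\sum_{u\in\nu}c(u),\quad
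\Omega_3=\sum_{u\in\nu}c(u)^2-\binom{|\nu|}2,\quad
\Omega_{2,2}=\frac12\Big(\Omega_2^2-3\Omega_3-\binom{|\nu|}2\Big).
\]
Hence, for $n\ge4$,
\begin{equation}\label{eq:K12}
K_1=\frac{2\Omega_2(\la)\Omega_2(\mu)}{\fall n2},\quad
K_2=\frac{3\Omega_3(\la)\Omega_3(\mu)}{\fall n3}
+\frac{8\Omega_{2,2}(\la)\Omega_{2,2}(\mu)}{\fall n4}-\frac{K_1^2}2 .
\end{equation}

\begin{corollary}\label{cor:first}
For all balanced diagrams $\mu\subseteq\la$ with $n\ge2$,
\[
\log A_{\la/\mu}=\frac{2\,\Omega_2(\la)\,\Omega_2(\mu)}{n(n-1)}+\cO\Big(\frac{k^2}n\Big).
\]
\end{corollary}

We now turn to arbitrary shapes. Throughout the paper we set
\[
\alpha=\max(\la_1,\la'_1),\qquad \beta=\max(\mu_1,\mu'_1),\qquad \theta=\frac{\alpha\beta}n .
\]
In the balanced case $\theta\le L^2\sqrt{k/n}$. The unbalanced version of \eqref{eq:DF} in \cite[Theorem 7]{DF} assumes $\theta=o(1/k)$.

\begin{theorem}\label{th:general}
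If $\theta\le1/2$, then $\mu\subseteq\la$ and, for all $r\ge0$,
\[
\Big|\log A_{\la/\mu}-\sum_{j=1}^rK_j\Big|\le k\,(2^{64}\theta)^{r+1}.
\]
If $\theta>1/2$ and $\mu\subseteq\la$, the same holds with $\log\binom nk$ added to the right-hand side.
\end{theorem}

In Section \ref{sec:limits} we show that the order $k\theta^{r+1}$ and the threshold $1/2$ are both optimal. We also show that $\sum_jK_j$ does not converge in the whole range $\theta\le1/2$. No attempt is made to optimize the powers of $2$.

For $k$ proportional to $n$, we deduce a complete asymptotic expansion. Let $\nu^{(N)}$ be obtained from $\nu$ by replacing each box by an $N\times N$ square.

\begin{theorem}\label{th:dilation}
Fix $\la$ and $\mu$ with $\theta<2^{-59}$. There are real numbers $F_0,F_1,\dots$ such that, for every $G\ge1$, as $N\to\infty$,
\[
\log A_{\la^{(N)}/\mu^{(N)}}=\sum_{g=0}^{G-1}F_g\,N^{2-2g}+\cO(N^{2-2G}).
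\]
\end{theorem}

The precision of \cite{MPT} corresponds here to the term $F_0N^2$. All three theorems come from the following statement, which has no hypothesis on the diagrams.

\begin{theorem}\label{th:zeroA}
The polynomial $\cA$ has no zero in the disc $|w|\le2^{-59}/\theta$.
\end{theorem}

This in turn follows from a statement about a single diagram.

\begin{theorem}\label{th:zeroS}
Let $\nu$ have at most $b$ rows and at most $b$ columns. The Schur function $s_\nu$, viewed as a polynomial in the power sums $p_1,p_2,\dots$, does not vanish at any complex point with
\[
p_1=1,\qquad |p_j|\le(2^{26}b)^{1-j}\quad(j\ge2).
\]
\end{theorem}

\begin{corollary}\label{cor:char}
For every $\la\vdash n$ and $\si\in S_n$, we have
$|\hc^\la(\si)|\le(2^{30}\alpha/n)^{\ell_T(\si)}$.
\end{corollary}

F\'eray and \'Sniady \cite{FS} proved such a bound with $\max(\alpha,\ell_T(\si))$ in place of $\alpha$. Teyssier \cite[Theorem 1.1]{T26} proved the bound $(5\delta h^2/n^2)^{\ell_T(\si)}$, where $h$ is the largest hook length and $\delta$ the diagonal length of $\la$. This settles the balanced case, conjectured by Moore and Russell. Corollary \ref{cor:char} removes the factor $\delta h/n$, which is unbounded in general, at the price of a much larger constant.

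\subsection*{Method}
Bounding the terms of \eqref{eq:ai} one by one cannot detect their cancellations. We locate the zeros of $\cA$ instead. Truncating the logarithm of a zero-free polynomial is a standard device in statistical mechanics and approximate counting \cite{Barvinok}.

The main step is Theorem \ref{th:zeroS}. A genus expansion, of the kind used for cumulants of characters in \cite{Sniady}, controls the first $b$ Taylor coefficients of $\log s_\nu$. The Schwarz lemma then gains a factor exponential in $b$. This is too little for $s_\nu$ itself, whose logarithm varies on the scale $b^2$. It is enough, however, for the entries of the Giambelli matrix and of its inverse, whose logarithms vary on the scale $b$. We can thus build an approximate inverse of that matrix. The role of zeros in a similar expansion, for the Harish-Chandra--Itzykson--Zuber integral, was pointed out in \cite{GGN}, and Novak \cite{Novak} uses complex analysis to compare that integral with the exponential of a truncated expansion.

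We pass from Theorem \ref{th:zeroS} to Theorem \ref{th:zeroA} by the contraction methods of Lee--Yang theory \cite{Asano,LS}. When $\theta$ is not small, we use Naruse's hook-length formula, which was applied to related estimates in \cite{MPP4,T25,T26}.

\section{Proofs of the asymptotic estimates}

\subsection{Preliminaries}
Let $t=(t_2,t_3,\dots)$ and $t_1=1$. For a permutation $\si$, let $t_\si$ be the product of $t_{|c|}$ over its cycles $c$, and let $\cyc(\si)$ be the number of cycles. We set
\[
Z_\nu(t):=\sum_{\si\in S_{|\nu|}}\hc^\nu(\si)\,t_\si,\qquad Z_\emptyset=1 .
\]
By the Frobenius formula, $Z_\nu(t)$ is the value of $H_\nu s_\nu$ at $p_j=t_j$.

The letter $\rho$ will denote a partition without parts equal to $1$. If it has $m_j$ parts equal to $j$, we put $\ell(\rho)=\sum_jm_j$, $z_\rho=\prod_jj^{m_j}m_j!$ and $t_\rho=\prod_jt_j^{m_j}$. Let $\Ch_\rho(\nu)=\fall{|\nu|}{|\rho|}\,\hc^\nu(\si)$, where the nontrivial cycles of $\si$ have type $\rho$, and let $\Ch_\rho(\nu)=0$ if $|\rho|>|\nu|$. There are $\fall m{|\rho|}/z_\rho$ such permutations in $S_m$, so
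\begin{equation}\label{eq:rho}
Z_\nu(t)=\sum_\rho\frac{\Ch_\rho(\nu)}{z_\rho}\,t_\rho,\qquad
\cA(w)=\sum_{|\rho|\le n}\frac{\Ch_\rho(\la)\Ch_\rho(\mu)}{z_\rho\,\fall n{|\rho|}}\,w^{|\rho|-\ell(\rho)} .
\end{equation}

For $\si_1,\si_2\in S_m$, let $\cN^\nu(\si_1,\si_2)$ be the number of maps from $\{1,\dots,m\}$ to the boxes of $\nu$ which send each cycle of $\si_1$ into a column and each cycle of $\si_2$ into a row. Stanley's character formula, in the form given by F\'eray and \'Sniady \cite[Theorem 2]{FS}, states that for $\si\in S_m$ of type $\rho\vdash m$,
\begin{equation}\label{eq:SF}
\Ch_\rho(\nu)=\sum_{\si_1\si_2=\si}\sgn(\si_1)\,\cN^\nu(\si_1,\si_2).
\end{equation}
This remains true for $m>|\nu|$. Indeed, each map then takes the same value at two points, and its contributions cancel under $(\si_1,\si_2)\mapsto(\si_1\tau,\tau\si_2)$, where $\tau$ exchanges these points.

If $\si_1$ and $\si_2$ generate a transitive subgroup of $S_m$, their \emph{genus} is the integer $g\ge0$ defined by
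\begin{equation}\label{eq:euler}
\cyc(\si_1)+\cyc(\si_2)+\cyc(\si_1\si_2)=m+2-2g .
\end{equation}

\begin{lemma}\label{lem:maps}
There are at most $(m-1)!\,45^m\,m^{2g}$ transitive pairs of genus $g$ in $S_m$.
\end{lemma}

\begin{proof}
Up to the $(m-1)!$ relabellings which fix $1$, these pairs are the rooted bipartite maps of genus $g$ with $m$ edges. We use the encoding of Walsh and Lehman \cite{WL}. Choose a spanning tree and walk around it from the root. For each of the $2m$ half-edges met, record whether it opens an edge of the tree, closes one, or lies outside the tree. There are at most $9^m$ such words. The map is determined by its word and by the pairing of the half-edges outside the tree. Contracting the tree turns this pairing into a rooted one-vertex map of genus $g$ with $l\le m$ edges.

The numbers $\varepsilon_g(l)$ of such maps satisfy the Harer--Zagier recurrence \cite{HZ}
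\[
(l+1)\varepsilon_g(l)=2(2l-1)\varepsilon_g(l-1)+(l-1)(2l-1)(2l-3)\varepsilon_{g-1}(l-2),
\]
with $\varepsilon_{-1}=0$ and $\varepsilon_g(0),\varepsilon_g(1)\le1$. Thus $\varepsilon_g(l)\le4\varepsilon_g(l-1)+4m^2\varepsilon_{g-1}(l-2)$ for $2\le l\le m$, and induction gives $\varepsilon_g(l)\le5^lm^{2g}$.
\end{proof}

We also need a classical consequence of Markov's inequality. Its use for expansions in $1/N$ is borrowed from \cite{CGTV}.

\begin{lemma}\label{lem:markov}
Let $Q$ be a real polynomial of degree at most $D$, let $I$ be a compact interval of length $l$, and let $S\subseteq I$. If every point of $I$ is within $l/(4D^2)$ of a point of $S$, then for all $g\ge0$,
\[
\sup_I|Q^{(g)}|\le2\,(2D^2/l)^g\sup_S|Q| .
\]
\end{lemma}

\begin{proof}
Markov's inequality \cite{RS} reads $\sup_I|Q'|\le(2D^2/l)\sup_I|Q|$. It gives $\sup_I|Q|\le\sup_S|Q|+\frac12\sup_I|Q|$, which is the case $g=0$. The other cases follow by iterating it.
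\end{proof}

\subsection{Proof of Theorem \ref{th:zeroS}}
Fix complex numbers $\tau_2,\tau_3,\dots$ of modulus at most $1$. In this subsection, $Z_\eta(z)$ denotes the value of $Z_\eta$ at $t_j=\tau_jz^{j-1}$. We must show that $Z_\nu(z)\ne0$ for $|z|\le2^{-26}/b$, and we may assume $\nu\neq\emptyset$. Since $Z_\eta(0)=1$, we can write
\[
\log Z_\eta(z)=\sum_{d\ge1}\kappa_d(\eta)\,z^d
\]
as a formal power series.

\begin{lemma}\label{lem:lip}
For $\eta\subseteq\nu$ and $1\le d\le b$, we have
$|\kappa_d(\nu)-\kappa_d(\eta)|\le2\,|\nu/\eta|\,(2^{12}b)^d$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho} and \eqref{eq:SF},
\[
Z_\nu(t)=\sum_{m\ge0}\frac1{m!}\sum_{\si_1,\si_2}\sgn(\si_1)\,\cN^\nu(\si_1,\si_2)\,t_{\si_1\si_2},
\]
where the inner sum is over the pairs in $S_m$ whose product has no fixed point. This condition and the summand both factor over the orbits of the group generated by the pair. By the exponential formula, $\log Z_\nu$ is the same sum restricted to transitive pairs with $m\ge1$. The same holds for $\eta$.

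A transitive pair of genus $g$ contributes to the coefficient of $z^d$ only when $d=m-\cyc(\si_1\si_2)$. As the product has no fixed point, $m\le2d$. By \eqref{eq:euler} we have $\cyc(\si_1)+\cyc(\si_2)=d+2-2g$, and in particular $g\le d/2$. Moreover
\[
0\le\cN^\nu(\si_1,\si_2)-\cN^\eta(\si_1,\si_2)\le m\,|\nu/\eta|\,b^{d-2g}.
\]
Indeed, a map counted by the difference sends some point to some box of $\nu/\eta$. This fixes the column of one cycle of $\si_1$ and the row of one cycle of $\si_2$, and there are at most $b$ choices for each of the other $d-2g$ cycles. Using Lemma \ref{lem:maps} and $m\le2b$, we get
\[
\frac{|\kappa_d(\nu)-\kappa_d(\eta)|}{b^d}
\le|\nu/\eta|\sum_{m\le2d}45^m\sum_{g\le d/2}4^g
\le|\nu/\eta|\cdot\frac{45}{44}\,45^{2d}\cdot\frac43\,2^d .
\]
Since $2\cdot45^2<2^{12}$, the lemma follows.
\end{proof}

Let $(x_1,\dots,x_q\,|\,y_1,\dots,y_q)$ be the Frobenius coordinates of $\nu$. Then $q\le b$, and both sequences are strictly decreasing in $\{0,\dots,b-1\}$. Deleting $x_i$ and $y_j$ gives a diagram $\nu^{ij}\subset\nu$ with $|\nu/\nu^{ij}|=x_i+y_j+1<2b$. Consider the $q\times q$ matrix
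\[
M(z)_{ij}=\frac{Z_{(x_i|y_j)}(z)}{x_i+y_j+1}.
\]
As $H_{(x|y)}=(x+y+1)\,x!\,y!$, its entries are the specializations of $x_i!\,y_j!\,s_{(x_i|y_j)}$. Giambelli's formula $s_\nu=\det(s_{(x_i|y_j)})$ \cite[I.3, Example 9]{Mac} gives
\[
\det M(z)=Z_\nu(z)\det M(0).
\]
It therefore suffices to prove that $M(z)$ is invertible.

The matrix $M(0)$ is a Cauchy matrix. Its inverse $\Gamma$ satisfies
\[
|\Gamma_{ji}|=\frac1{x_i+y_j+1}\cdot
\frac{\prod_l(x_i+y_l+1)}{\prod_{l\ne i}|x_i-x_l|}\cdot
\frac{\prod_l(x_l+y_j+1)}{\prod_{l\ne j}|y_j-y_l|}.
\]
In the middle fraction, the numerator is a product of $q$ distinct integers in $[1,2b]$, so it is at most $q!\binom{2b}q$. The denominator is at least $(i-1)!\,(q-i)!\ge2^{1-q}(q-1)!$. The fraction is thus at most $q2^{q-1}\binom{2b}q\le b\,9^b/2$. The last fraction obeys the same bound, so
\begin{equation}\label{eq:Gamma}
|\Gamma_{ji}|\le b^2\,81^b/4 .
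\end{equation}

By Giambelli's formula for $\nu^{ij}$, the $(i,j)$ cofactor of $M(z)$ is $Z_{\nu^{ij}}(z)$ times that of $M(0)$. Hence, as formal power series,
\[
\big(M(z)^{-1}\big)_{ji}=\Gamma_{ji}\,\frac{Z_{\nu^{ij}}(z)}{Z_\nu(z)} .
\]
We define a matrix $B(z)$ of entire functions by
\[
B(z)_{ji}=\Gamma_{ji}\exp\Big(\sum_{d=1}^b\big(\kappa_d(\nu^{ij})-\kappa_d(\nu)\big)z^d\Big).
\]
It agrees with $M(z)^{-1}$ modulo $z^{b+1}$. The entire matrix $E(z)=M(z)B(z)-\mathrm{Id}$ therefore vanishes at $0$ to order at least $b+1$.

We now bound $E$ on the circle $|z|=R:=2^{-14}/b$. By Lemma \ref{lem:lip}, the exponent in $B(z)_{ji}$ has modulus at most $4b\sum_{d\ge1}4^{-d}=4b/3$. Since $|\hc|\le1$ and the hooks have size less than $2b$,
\[
|M(z)_{ij}|\le\sum_{\si\in S_{2b}}R^{\ell_T(\si)}=\prod_{l<2b}(1+lR)\le e^{2b^2R}\le e^{2b/3}.
\]
Let $\|\cdot\|$ be the operator norm for the supremum norm, that is, the largest absolute row sum. With \eqref{eq:Gamma}, $e^2<8$ and $b^4\le5^b$, we find
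\[
\|E(z)\|\le1+b^2\cdot8^b\cdot b^2\,81^b/4\le1+3240^b/4\le2^{12b}\qquad(|z|=R).
\]
The maximum principle, applied to $E(z)/z^{b+1}$, gives for $|z|\le2^{-12}R=2^{-26}/b$
\[
\|E(z)\|\le2^{12b}\,(|z|/R)^{b+1}\le2^{-12}.
\]
For such $z$ the matrix $M(z)B(z)$ is invertible, hence so is $M(z)$. \qed

\begin{proof}[Proof of Corollary \ref{cor:char}]
Let $t$ lie in the polydisc $|t_j|\le(2^{26}\alpha)^{1-j}$. The polynomial $x\mapsto Z_\la(xt_2,xt_3,\dots)$ has constant term $1$, degree at most $n$, and no zero in the unit disc. Its coefficient of $x^l$, which is the homogeneous part of degree $l$ of $Z_\la(t)$, thus has modulus at most $\binom nl$. Let $\rho$ be the type of the nontrivial cycles of $\si$, and put $l=\ell(\rho)$ and $d=|\rho|-l=\ell_T(\si)$. Cauchy's inequality on the polydisc gives
\[
\frac{\fall n{|\rho|}}{z_\rho}\,|\hc^\la(\si)|\le\frac{n^l}{l!}\,(2^{26}\alpha)^d .
\]
Now $z_\rho\le l!\,2^d$ and $\fall n{|\rho|}\ge(n/e)^{|\rho|}\ge n^{l+d}e^{-2d}$. We conclude with $2e^2<16$.
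\end{proof}

\subsection{Proof of Theorem \ref{th:zeroA}}
By \eqref{eq:rho}, the polynomial $\cA$ is a weighted coefficientwise product of $Z_\la$ and $Z_\mu$. The next lemma collects the classical facts on such products that we need.

\begin{lemma}\label{lem:asano}
Let $F(x,y)=\sum_{a,b\le n}F_{ab}x^ay^b$ have no zero with $|x|\le R_1$ and $|y|\le R_2$. Let $f(x)=\sum_{a\le n}f_ax^a$ have no zero with $|x|\le R$. Then:
\begin{itemize}
\item[(i)] $\sum_a\binom na^{-1}F_{aa}z^a\ne0$ for $|z|\le R_1R_2$;
\item[(ii)] $\sum_a(n^a/\fall na)f_az^a\ne0$ for $|z|\le R/4$;
\item[(iii)] $\sum_aa!\,F_{aa}z^a\ne0$ for $|z|\le R_1R_2/(4n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $R_1=R_2=1$. Replace $x^a$ by $e_a(x_1,\dots,x_n)/\binom na$, where $e_a$ is the elementary symmetric polynomial, and do the same for $y$. By the Grace--Walsh--Szeg\H{o} theorem \cite{RS}, any value of a symmetric multiaffine polynomial at points of a disc is also taken with all variables equal to one point of that disc. So the new polynomial has no zero on the closed unit polydisc.

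Fix all its variables except $x_1$ and $y_1$, and write it as $c_0+c_1x_1+c_2y_1+c_3x_1y_1$. The polynomial $c_0+(c_1+c_2)x+c_3x^2$ has no zero with $|x|\le1$, so $|c_3|<|c_0|$. Hence $c_0+c_3z\ne0$ for $|z|\le1$; this is Asano's contraction. Contracting each pair $(x_i,y_i)$ in turn produces the polynomial in (i).

(ii) Let $g(y)=\sum_{a\le n}(ny)^a/a!$. For $|y|\le1/4$ we have
\[
|e^{ny}-g(y)|\le(e/4)^n<e^{-n/4}\le|e^{ny}|,
\]
so $g(y)\ne0$. Apply (i) to $f(x)g(y)$.

(iii) Let $g(y)=\sum_a\binom na\fall na\,y^a$. Its zeros are the numbers $-1/\xi$, where $\xi$ is a zero of the Laguerre polynomial of degree $n$. These $\xi$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal $1,3,\dots,2n-1$ and off-diagonal $1,2,\dots,n-1$, so $|\xi|<4n$. Thus $g(y)\neq0$ for $|y|\le1/(4n)$. Apply (i) to $g(y)\sum_a\binom na^{-1}F_{aa}x^a$.
\end{proof}

Suppose that $|t'_j|\le(2^{30}\alpha)^{1-j}$ for $2\le j\le n$. Since $4^j\le16^{j-1}$, Theorem \ref{th:zeroS} shows that
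\[
x\mapsto Z_\la(x^2t'_2,x^3t'_3,\dots)=\sum_{|\rho|\le n}\frac{\Ch_\rho(\la)}{z_\rho}\,t'_\rho\,x^{|\rho|}
\]
has no zero with $|x|\le4$. By Lemma \ref{lem:asano}(ii) at $z=1$,
\[
\widetilde Z(t'):=\sum_{|\rho|\le n}\frac{n^{|\rho|}\Ch_\rho(\la)}{\fall n{|\rho|}\,z_\rho}\,t'_\rho\ne0 .
\]
The product $Z_\mu(t)\widetilde Z(t')$ has degree at most $n$ in each variable. It does not vanish if, in addition, $|t_j|\le(2^{26}\beta)^{1-j}$ for $2\le j\le n$.

Let $|w|\le2^{-59}/\theta$ and $\gamma_j=jw^{j-1}/n^j$. As $4j\le8^{j-1}$ for $j\ge2$,
\[
|\gamma_j|\le\frac jn\,(2^{59}\alpha\beta)^{1-j}\le\frac{(2^{26}\beta)^{1-j}\,(2^{30}\alpha)^{1-j}}{4n}.
\]
We may therefore apply Lemma \ref{lem:asano}(iii) to the pair $(t_j,t'_j)$ with $z=\gamma_j$, successively for $j=2,\dots,n$. Each step leaves a polynomial with no zero on the polydisc of the remaining variables. Altogether, a monomial $t_\rho t'_{\rho'}$ is sent to $0$ if $\rho\ne\rho'$, and otherwise to
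\[
\prod_jm_j!\,\gamma_j^{m_j}=z_\rho\,w^{|\rho|-\ell(\rho)}\,n^{-|\rho|}.
\]
By \eqref{eq:rho}, the nonzero number obtained at the end is $\cA(w)$. \qed

\subsection{Proof of Theorem \ref{th:general}}
We begin with bounds which do not require $\theta$ to be small.

\begin{proposition}\label{prop:real}
Let $P=A_{\la/\mu}\,\fall nk/n^k$.
\begin{itemize}
\item[(i)] We always have $P\le(1+2\theta)^k$.
\item[(ii)] If $\theta\le1/2$, then $P\ge\max(1-2\theta,\,e^{-9})^k$.
\item[(iii)] If $\mu\subseteq\la$, then $A_{\la/\mu}\ge\binom nk^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $h_\la(i,j)$ be the hook length, extended by $0$ outside $\la$. A \emph{filling} assigns a nonnegative integer to each box of a shape. We call it \emph{weak} (resp.\ \emph{strict}) if it increases weakly (resp.\ strictly) along rows and columns. Naruse's formula, with excited diagrams encoded by the displacements of their boxes \cite[Theorem 1.2 and Section 3]{MPP1}, reads
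\begin{equation}\label{eq:naruse}
P=H_\mu\sum_T\ \prod_{u=(i,j)\in\mu}\frac{h_\la(i+T_u,j+T_u)}n ,
\end{equation}
where $T$ runs over the weak fillings of $\mu$. Both sides vanish if $\mu\not\subseteq\la$. If $\mu\subseteq\la$, the term $T=0$ gives $\fall nkA_{\la/\mu}\ge H_\mu^2\ge k!$, because $(f^\mu)^2\le k!$. This proves (iii).

Let $v_l=h_\la(l,l)/n$ and $V_l=v_l+v_{l+1}+\cdots$. The sequence $(v_l)$ is nonincreasing, with $V_1=1$ and $v_l\le2\alpha/n=2\theta/\beta$. Also,
\[
v_{\max(i,j)}\le h_\la(i,j)/n\le v_{\min(i,j)} .
\]
For a skew shape $X=\mu/\eta$ and nonnegative weights $\xi_0,\xi_1,\dots$ with sum $\Xi>0$, we have
\begin{equation}\label{eq:ties}
\sum_{T\text{ strict}}\ \prod_{u\in X}\xi_{T_u}\ \le\ \Xi^{|X|}\,\frac{f^X}{|X|!}\ \le\ \sum_{T\text{ weak}}\ \prod_{u\in X}\xi_{T_u}.
\end{equation}
To see this, fill $X$ with independent variables of law $\xi/\Xi$ and break ties uniformly at random; the resulting ordering of the boxes is uniform. Moreover $f^X/|X|!\ge\prod_{u\in X}h_\mu(u)^{-1}$, by the term $T=0$ of Naruse's formula for $\mu/\eta$, with equality for $X=\mu$.

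(i) If $T$ is weak, then $T'_u=T_u+i+j-2$ is strict, and $T_u+\min(i,j)\ge T'_u+2-\beta$. The factor of $u$ in \eqref{eq:naruse} is therefore at most $\xi_{T'_u}$, where $\xi_l=v_{\max(1,\,l+2-\beta)}$. Here $\Xi=1+(\beta-1)v_1\le1+2\theta$, and \eqref{eq:ties} gives (i).

(ii) We now have $v_l\le1/\beta$. Put $\delta=V_\beta$, so that $\delta\ge1-2\theta$ and $\delta\ge1/\beta$. The factor of $u$ in \eqref{eq:naruse} is at least $v_{T_u+\beta}$, so \eqref{eq:ties} gives $P\ge\delta^k$. It remains to prove $P\ge e^{-9k}$ when $\delta<1/4$; in that case $\beta>4$.

Let $b$ be the number of $l\le\beta$ with $v_l\ge1/(2\beta)$. Then
\[
1-\delta\le v_1+\dots+v_\beta\le1-\frac{\beta-b}{2\beta},
\]
so $\beta-b\le2\delta\beta$ and $b>\beta/2$. Call a row or column of $\mu$ a \emph{long line} if its length exceeds $\beta/2$. The long lines have total length at most $2k$, so there are at most $4k/\beta$ of them.

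Let $X$ be the set of boxes of $\mu$ on no long line; they satisfy $\max(i,j)\le\beta/2$. Let $Y$ be the set of boxes with $\max(i,j)>b$, and let $U$ be the rest of $\mu$. The sets $X$ and $Y$ are disjoint, and the complement of each in $\mu$ is a Young diagram. Hence any weak fillings of $X$ and of $Y$, extended by $0$ on $U$, form a weak filling of $\mu$. We keep only these terms in \eqref{eq:naruse}, and apply \eqref{eq:ties} to $X$ and to $Y$. Since $V_{\lfloor\beta/2\rfloor}\ge1/2$, we obtain
\[
P\ge2^{-|X|}\,\delta^{|Y|}\prod_{u\in U}\frac{h_\mu(u)}{2\beta}.
\]
Each box of $Y$ lies beyond position $b$ on a long line. So $|Y|\le(\beta-b)\,4k/\beta\le8\delta k$, and $\delta^{|Y|}\ge e^{-8k/e}\ge e^{-3k}$. Next, each box of $U$ lies on a long line, and $h_\mu(u)/(2\beta)\le1$ for all $u\in\mu$. The product of these ratios along a long line of length $l$ is at least $l!/(2\beta)^l\ge(4e)^{-l}$. The product over $U$ is thus at least $(4e)^{-2k}$. Altogether $P\ge(32e^5)^{-k}\ge e^{-9k}$.
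\end{proof}

We can now prove Theorem \ref{th:general}. By Proposition \ref{prop:real}(ii), the condition $\theta\le1/2$ implies $\mu\subseteq\la$. Put $\gamma=2^{59}\theta$. By Theorem \ref{th:zeroA} we have $\cA(w)=\prod_{i=1}^k(1-\omega_iw)$ with $|\omega_i|\le\gamma$, where some $\omega_i$ are zero. Hence
\begin{equation}\label{eq:Kj}
K_j=-\frac1j\sum_{i=1}^k\omega_i^j,\qquad |K_j|\le k\gamma^j .
\end{equation}
Since $\cA(1)=A_{\la/\mu}$ and the $K_j$ are real, it follows that
\begin{equation}\label{eq:conv}
\log A_{\la/\mu}=\sum_{j\ge1}K_j\qquad\text{if }\gamma<1 .
\end{equation}
If $\gamma\le1/2$, the remainder after $r$ terms is at most $2k\gamma^{r+1}$, which suffices.

Suppose that $\gamma>1/2$. Let $\Delta=0$ if $\theta\le1/2$, and $\Delta=\log\binom nk$ otherwise. As $P\le A_{\la/\mu}\le e^kP$, Proposition \ref{prop:real} gives
\[
-9k-\Delta\le\log A_{\la/\mu}\le k(1+2\theta).
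\]
So $|\log A_{\la/\mu}|\le\Delta+9k(2\gamma)^{r+1}$. By \eqref{eq:Kj} we also have $\sum_{j\le r}|K_j|\le k(2\gamma)^{r+1}$. The sum of these two bounds is at most $\Delta+k(32\gamma)^{r+1}$, as required. \qed

\begin{proof}[Proof of Theorem \ref{th:balanced}]
We have $\theta\le L^2\sqrt{k/n}$. If $\theta>1/2$, then $n/k<4L^4$, so
\[
\log\binom nk\le k\log\frac{en}k\le k\log(4eL^4)\,(2\theta)^{r+1}.
\]
Theorem \ref{th:general} thus gives the result with $C_L=\big(2^{64}+2\log(4eL^4)\big)L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:dilation}}
Dilation does not change $\theta$. Put $\gamma=2^{59}\theta<1$ and $K_j(N)=K_j(\la^{(N)},\mu^{(N)})$. By \eqref{eq:Kj},
\begin{equation}\label{eq:KjN}
|N^{-2}K_j(N)|\le k\gamma^j\qquad(j,N\ge1).
\end{equation}
We shall find numbers $F_{j,g}$ such that, for all $j,N\ge1$,
\begin{equation}\label{eq:goal}
|F_{j,g}|\le Cj^C\gamma^j\ \ (g<G),\qquad
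\Big|\frac{K_j(N)}{N^2}-\sum_{g<G}\frac{F_{j,g}}{N^{2g}}\Big|\le\frac{Cj^C\gamma^j}{N^{2G}} .
\end{equation}
Here and below, $C$ denotes constants depending only on $G$ and $k$. Summing over $j$ and using \eqref{eq:conv} then proves the theorem, with $F_g=\sum_jF_{j,g}$.

Dilating $\nu$ multiplies $\cN^\nu(\si_1,\si_2)$ by $N^{\cyc(\si_1)+\cyc(\si_2)}$, and the parity of this exponent depends only on $\si_1\si_2$. By \eqref{eq:SF}, the product $\Ch_\rho(\la^{(N)})\Ch_\rho(\mu^{(N)})$ is therefore a polynomial in $N^2$. Now $K_j$ is a polynomial of degree at most $j$ in $a_1,\dots,a_j$, and these involve only $|\rho|\le2j$ in \eqref{eq:rho}. It follows that, for $N^2\ge2j$,
\[
\big(\fall{(nN^2)}{2j}\big)^j\,K_j(N)
\]
is a polynomial in $N^2$. By \eqref{eq:KjN} its degree is at most $D=2j^2+1$. Equivalently,
\[
\frac{K_j(N)}{N^2}=\frac{Q_j(N^{-2})}{q_j(N^{-2})},\qquad q_j(x)=\prod_{i=0}^{2j-1}(1-ix/n)^j,
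\]
for a real polynomial $Q_j$ of degree at most $D$.

Let $N_0=8D^2$, $I=[0,N_0^{-2}]$ and $S=\{N^{-2}:N\ge N_0\}$. The gaps of $S$ are at most $2N_0^{-3}=|I|/(4D^2)$, and $|Q_j|\le k\gamma^j$ on $S$. By Lemma \ref{lem:markov}, the derivatives of $Q_j$ of order at most $G$ are bounded on $I$ by $Cj^C\gamma^j$. On the complex disc $|x|\le2N_0^{-2}$ we have $|\log q_j|\le16j^3/N_0^2\le1$. By Cauchy's inequality, the derivatives of $1/q_j$ of order at most $G$ are bounded on $I$ by $Cj^C$.

Let $F_{j,g}$ be the Taylor coefficients of $Q_j/q_j$ at $0$. The first bound in \eqref{eq:goal} follows, and Taylor's formula gives the second for $N\ge N_0$. For $N<N_0$, the second follows from the first and \eqref{eq:KjN}, because $N^{2G}\le Cj^C$. \qed

\section{Limitations of the expansion}\label{sec:limits}
Let $\la(p,q,M)$ be the union of $p$ rows of length $M$ and $q$ columns of length $M$, and put $s=p+q$. By the Vershik--Kerov limit formula \cite{VK}, for each fixed $\si$,
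\begin{equation}\label{eq:thoma}
\lim_{M\to\infty}\hc^{\la(p,q,M)}(\si)=t_\si,\qquad\text{where }t_m=\frac{p-(-1)^mq}{s^m}.
\end{equation}

\emph{The order of the error term is optimal for each $r$.} Take $\mu=(k)$ with $k\ge2$ and $\la=\la(s,0,M)$ with $s\ge2k$, and let $M\to\infty$. Then $\theta=k/s$ and $\cA(w)\to\prod_{i<k}(1+iw/s)$. The left-hand side in Theorem \ref{th:general} tends to
\[
\sum_{i<k}\int_0^{i/s}\frac{x^r\,dx}{1+x}\ge c_r\,k\theta^{r+1},
\]
with $c_r>0$ depending only on $r$.

\emph{The threshold $1/2$ is optimal}, even under the assumption $\mu\subseteq\la$. Let $\la$ be $\la(p,p,M)$ together with the box $(p+1,p+1)$, and let $\mu$ be the square of side $p+1$. As $M\to\infty$ we have $\theta\to(p+1)/(2p)$. Only $T=0$ contributes to \eqref{eq:naruse}, and the added box has hook length $1$, so $P\le H_\mu/n$. Thus $\log A_{\la/\mu}\to-\infty$, while $k$, $\theta$ and each $K_j$ remain bounded.

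Finally, one might hope that \eqref{eq:conv} holds whenever $\theta<1/2$. This is false.

\begin{proposition}\label{prop:div}
For every $\theta_0>1/\sqrt8$, there are diagrams with $\theta<\theta_0$ for which $\sum_jK_j$ diverges.
\end{proposition}

\begin{proof}
Suppose that the series converges whenever $\theta<\theta_0$. For such diagrams $\cA$ has no zero in the open unit disc, so $|K_j|\le k$ by the identity in \eqref{eq:Kj}. Fix $j$, let $\mu$ be the square of side $b$, and let $s=\lfloor b/\theta_0\rfloor+1$. The polynomial
\[
Q_{j,b}(y)=[z^j]\log Z_\mu(yz,z^2,yz^3,z^4,\dots)
\]
has degree at most $j$. If $\la=\la(p,q,M)$ with $p+q=s$ and $M\to\infty$, then $\theta\to b/s<\theta_0$, and $K_j\to s^{-j}Q_{j,b}((p-q)/s)$ by \eqref{eq:thoma}. So $|Q_{j,b}|\le b^2s^j$ at $s+1$ equally spaced points of $[-1,1]$. For large $b$, Lemma \ref{lem:markov} gives
\begin{equation}\label{eq:Qprime}
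|Q'_{j,b}(1)|\le2j^2b^2s^j .
\end{equation}

On the other hand, $Q'_{j,b}(1)=[z^j]\sum_{m\text{ even}}D_m(z)/m$, where $D_m(z)$ is the value of $mz^{m-1}\,\partial\log s_\mu/\partial p_m$ at $p_l=z^{l-1}$ $(l\ge1)$. Only $m\le j+1$ contribute. At this point, the hook-content formula gives $s_\nu=H_\nu^{-1}\prod_{u\in\nu}(1+zc(u))$. By the Murnaghan--Nakayama rule, $m\,\partial s_\mu/\partial p_m$ is the signed sum of the $s_\nu$ such that $\mu/\nu$ is a ribbon of size $m$. For $m\le b$ there is one such ribbon for each height $a\in\{0,\dots,m-1\}$. Its contents are $a,a-1,\dots,a-m+1$, and comparing hook lengths gives
\[
\frac{H_\mu}{H_\nu}=\frac1{m!}\binom{m-1}a\prod_{u\in\mu/\nu}\big(b^2-c(u)^2\big).
\]
Therefore
\[
D_m(z)=\frac{z^{m-1}}{m!}\sum_{a=0}^{m-1}(-1)^a\binom{m-1}a\prod_{l=0}^{m-1}\frac{b^2-(a-l)^2}{1+z(a-l)} .
\]
Put $z=\zeta/b$. Up to the sign $(-1)^{m-1}$, the sum is a finite difference of order $m-1$ and step $1/b$ in the variable $a/b$. As $b\to\infty$ we get, coefficientwise in $\zeta$,
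\[
b^{-2}D_m(\zeta/b)\longrightarrow\frac{\zeta^{m-1}}m\,[x^{m-1}]\Big(\frac{1-x^2}{1-\zeta x}\Big)^m
=\frac1m\,[x^{m-1}]\Big(\frac{1-\zeta^2x^2}{1-\zeta^2x}\Big)^m .
\]
By Lagrange inversion the limit is $[u^m]W$, where $W(1-\zeta^2W)=u(1-\zeta^2W^2)$. This equation reads $W=u+\zeta^2(1-u)W^2$, so
\[
W=\sum_{i\ge0}\Cat_i\,\zeta^{2i}u^{i+1}(1-u)^i,
\]
with $\Cat_i$ the Catalan numbers. For $j=2i\ge2$ we conclude that
\[
\lim_{b\to\infty}\frac{Q'_{2i,b}(1)}{b^{2i+2}}=\Cat_i\sum_{m\text{ even}}\frac1m\,[u^m]\,u^{i+1}(1-u)^i .
\]
The nonzero terms of this sum have the same sign and satisfy $m\le2i+1$. Comparing with \eqref{eq:Qprime} gives
\[
\Cat_i\,\frac{2^{i-1}}{2i+1}\le8i^2\,\theta_0^{-2i}\qquad(i\ge1).
\]
Letting $i\to\infty$ yields $8\le\theta_0^{-2}$, a contradiction.
\end{proof}

The largest $\theta_*$ such that \eqref{eq:conv} holds for all $\theta<\theta_*$ thus lies in $[2^{-59},1/\sqrt8]$. We do not know its value. In particular, when $k/n$ is not small, Theorem \ref{th:balanced} gives only the order of magnitude bound $\log A_{\la/\mu}=\cO(n)$, and we obtain no asymptotic equivalent of $f^{\la/\mu}$.

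\section{Comparison with numerical evidence}
The tables of \cite[Section 4]{DF} were computed from a product formula for a special family of shapes. Two of the constants found there can be read off from \eqref{eq:K12}. Let $a,N\to\infty$ with $a=o(N)$.

If $\la=(3,1)^{(N)}$ and $\mu$ has $a$ rows of length $2a$, then $n=4N^2$, $\Omega_2(\la)=2N^3$ and $\Omega_2(\mu)=a^3$. Corollary \ref{cor:first} gives
\[
\log A_{\la/\mu}=\frac{a^3}{4N}+\cO\Big(\frac{a^4}{N^2}\Big).
\]
If $\la=(2,1)^{(N)}$ and $\mu$ is the square of side $a$, then $K_1=0$, $n=3N^2$, $\Omega_3(\la)\sim-2N^4$ and $\Omega_3(\mu)\sim-a^4/3$. The term in $\Omega_{2,2}$ is $\cO(a^4/N^4)$, and Theorem \ref{th:balanced} with $r=2$ gives
\[
\log A_{\la/\mu}\sim\frac{2a^4}{27N^2}.
\]
The constants $1/4$ and $2/27$ agree with the first and fifth lines of \cite[Table 1]{DF}, whose diagrams have the same limit shapes as these.

\end{document}
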